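\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand\labelenumi{(\roman{enumi})}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal Rates of Gaussian Approximation for\\ Spherical Functional Autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact rate in the central limit theorem for the least squares estimator of the kernels of a spherical autoregression of order $p$. With $N$ time steps, $L$ multipoles and eigenvalues decaying like $\ell^{-\beta}$, the worst-case Wasserstein distance from the Gaussian limit has order $\sqrt N L^{1-\beta}+L^{-1}+(NL)^{-1/2}$, for all $N>p$, $L\ge1$ and $\beta>3/2$. The same order, capped at one, holds in total variation, and the range of $\beta$ cannot be enlarged. We also find the exact rates at the endpoints of the domain and, with no smoothness assumption, the exact rate at which the whole estimated curve approaches a Gaussian process in total variation.
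\end{abstract}

\noindent\emph{MSC:} Primary 62M15; secondary 60F05, 60G15, 62M40.\\
\emph{Keywords:} Spherical Functional Autoregressions, Quantitative Central Limit Theorem, Optimal Rates, Wasserstein Distance, Total Variation.

\section{Introduction}

Time series of spherical maps arise in Climate Science, Geophysics and Cosmology. A natural model for them is a functional autoregression \cite{Bosq} with values in $L^2(\mathbb S^2)$. Under isotropy, each autoregressive operator is described by a kernel on $[-1,1]$ and is diagonalized by the spherical harmonics. Caponera and Marinucci \cite{CM} introduced this class, called $SPHAR(p)$, and estimated the kernels by least squares on the multipoles $\ell\le L$, using $N+p$ consecutive maps. Their main result concerns the normalized estimation error $K_N$ at finitely many points of $(-1,1)$. If the eigenvalues are $O(\ell^{-\beta})$ with $\beta>2$, and $L\asymp N^d$ with $d>1/(2\beta-2)$, it states that
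\begin{equation}\label{old}
d_W(Z,K_N)=O\big(N^{-1/2}+N^{1/2+d(1-\beta)}+N^{-d}\log N\big),
\end{equation}
where $Z$ is a standard Gaussian vector. Later work has dealt with penalized estimators \cite{CDV}, parametric models \cite{CD}, ARMA approximations \cite{Cap} and change points \cite{SCB}. To our knowledge, \eqref{old} is still the best available bound, and no lower bound has been given.

The aim of this paper is to determine the true order of this distance. We show that, in the worst case over the smoothness class, it is
\[
\sqrt N\,L^{1-\beta}+\frac1L+\frac1{\sqrt{NL}}
\]
for every $\beta>3/2$, with no relation imposed between $N$ and $L$, and we prove the corresponding statement in total variation. In particular, $N^{-1/2}$ is not a barrier, and the central limit theorem holds even for a fixed number of maps. We then treat the endpoints $\pm1$ and the estimated curve as a whole. For both, the optimal rates distinguish $p=1$ from $p\ge2$.

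The term $N^{-1/2}$ in \eqref{old} comes from replacing each estimated eigenvalue by an element of the second Wiener chaos and adding up the absolute errors. We work instead with the nonlinear estimators themselves, so that independence across multipoles can be used, and we compute their means precisely enough to exploit the oscillation of the Legendre polynomials. The general tools are known. Our Stein kernels are those of the second order Poincar\'e inequalities \cite{Chat,NPR}, and we add them over independent summands as in \cite{LNP,CFP}. Scores are obtained by Gaussian integration by parts, as in \cite{NN}, and added as in \cite{JB}. For a single time series, the leading bias of least squares is classical \cite{Kendall,YK,SS}, and so is the Edgeworth expansion for $p=1$ \cite{Phillips}. We prove the versions needed here, which are uniform in the length and in the number of the series.

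The paper is organized as follows. Section \ref{Back} recalls some facts on Legendre polynomials and Stein's method, and Section \ref{Model} describes the model. The results are stated in Section \ref{Main} and proved in Section \ref{Proofs}. The Appendix contains the lemmas on a single multipole.

\section{Background and Notation}\label{Back}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of $N$, $L$ and $\ell$, and $a\asymp b$ if also $b\lesssim a$. The symbol $\|\cdot\|$ denotes the Euclidean or Hilbert--Schmidt norm, $\otimes$ is the Kronecker product, and $e_1,\dots,e_p$ is the standard basis of $\R^p$.

\subsection{Legendre Polynomials}

Let $P_\ell$ be the Legendre polynomials, with $P_\ell(\pm1)=(\pm1)^\ell$, and put
\[
\Lambda_L(z)=\sum_{\ell=0}^L(2\ell+1)P_\ell^2(z).
\]
For fixed $z=\cos\theta\in(-1,1)$, Laplace's formula \cite[Theorem 8.21.2]{Szego} reads
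\[
P_\ell(z)=\sqrt{2/(\pi\ell\sin\theta)}\,\cos\big((\ell+\tfrac12)\theta-\tfrac\pi4\big)+O(\ell^{-3/2}).
\]
Together with summation by parts, it gives
\begin{equation}\label{leg}
(2\ell+1)P_\ell^2(z)\lesssim1,\qquad \frac{\Lambda_L(z)}L\to\frac2{\pi\sin\theta},\qquad \Big|\sum_{\ell>L}P_\ell(z)\Big|\lesssim L^{-1/2}.
\end{equation}
For distinct $z,z'\in(-1,1)$, the Christoffel--Darboux identity then yields
\begin{equation}\label{cd}
\sum_{\ell=0}^L(2\ell+1)P_\ell(z)P_\ell(z')=(L+1)\frac{P_{L+1}(z)P_L(z')-P_L(z)P_{L+1}(z')}{z-z'}=O(1).
\end{equation}

\subsection{Probability Metrics and Stein--Malliavin Results}

The distances $d_W(Y,Y')$ and $d_{TV}(Y,Y')$ are the suprema of $|\E h(Y)-\E h(Y')|$ over $1$-Lipschitz functions and over measurable functions with values in $[0,1]$, respectively. The letter $Z$ always denotes a standard Gaussian vector. In a fixed dimension, if the eigenvalues of $V$ are bounded away from $0$ and $\infty$, it is elementary that
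\begin{equation}\label{gauss}
d_{TV}(\cN(a,V),Z)\lesssim d_W(\cN(a,V),Z)\asymp\|a\|+\|V-I\|,\qquad d_{TV}(Z+a,Z)\asymp\min\{1,\|a\|\}.
\end{equation}

We use two standard dimension-free bounds (compare \cite{NP,LNP}). Let $Y,R$ be square-integrable random vectors and $\tau$ an integrable random matrix. If the identity on the left holds for all scalar $\psi\in C_b^1$, then the bound on the right follows:
\begin{align}
\E[Y\psi(Y)]=\E[\tau\nabla\psi(Y)]\quad&\Longrightarrow\quad d_W(Y,Z)\le\E\|\tau-I\|,\label{steinW}\\
\E[\nabla\psi(Y)-Y\psi(Y)]=\E[R\psi(Y)]\quad&\Longrightarrow\quad d_{TV}(Y,Z)\le\tfrac\pi2\E\|R\|.\label{steinTV}
\end{align}
Indeed, for a smooth test function $h$ let $h_t(y)=\E h(e^{-t}y+\sqrt{1-e^{-2t}}Z)$. Then
\[
\E h(Z)-\E h(Y)=\int_0^\infty\E[\Delta h_t(Y)-\langle Y,\nabla h_t(Y)\rangle]\,dt .
\]
The integrand equals $\E\langle I-\tau,\nabla^2h_t(Y)\rangle$ in the first case and $\E\langle R,\nabla h_t(Y)\rangle$ in the second. Integration by parts and Bessel's inequality give $\|\nabla^2h_t\|\le e^{-2t}(1-e^{-2t})^{-1/2}$ if $h$ is $1$-Lipschitz, and $\|\nabla h_t\|\le e^{-t}(1-e^{-2t})^{-1/2}$ if $|h|\le1$.

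Finally, let $g$ be a standard Gaussian vector and let $f,h$ be Lipschitz and of class $C^1$. We shall need the Poincar\'e inequality $\operatorname{Var}f(g)\le\E\|\nabla f(g)\|^2$ and the covariance identity \cite{Chat,NP}
\begin{equation}\label{covid}
\Cov(f(g),h(g))=\E\,\mathcal T(f,h)(g),\qquad \mathcal T(f,h)(x)=\int_0^1\big\langle\E\nabla f(sx+\sqrt{1-s^2}Z),\nabla h(x)\big\rangle\,ds.
\end{equation}

\section{Spherical Autoregressions and Least Squares}\label{Model}

As in \cite{CM}, a $SPHAR(p)$ process is the stationary solution of
\[
T_t(x)=\sum_{j=1}^p\int_{\mathbb S^2}k_j(\langle x,y\rangle)T_{t-j}(y)\,dy+\mathcal E_t(x),\qquad k(z)=\sum_{\ell\ge0}\phi_\ell\frac{2\ell+1}{4\pi}P_\ell(z).
\]
Here the $\mathcal E_t$ are independent centred isotropic Gaussian fields with angular power spectrum $\{\sigma_\ell^2\}$ (see \cite{MP}), $k=(k_1,\dots,k_p)^\top$ and $\phi_\ell=(\phi_{\ell;1},\dots,\phi_{\ell;p})^\top$. The kernels are square integrable, that is,
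\begin{equation}\label{HS}
\sum_{\ell\ge0}(2\ell+1)\|\phi_\ell\|^2<\infty.
\end{equation}
The coefficients $a_{\ell,m}(t)$, $|m|\le\ell$, of $T_t$ in the real spherical harmonics are independent Gaussian autoregressions:
\[
a_{\ell,m}(t)=\phi_\ell^\top x_{\ell,m}(t)+\varepsilon_{\ell,m}(t),\qquad x_{\ell,m}(t)=(a_{\ell,m}(t-1),\dots,a_{\ell,m}(t-p))^\top .
\]
Fix $\delta>0$, and let $\Theta$ be the compact set of $\phi\in\R^p$ for which $1-\phi_1z-\dots-\phi_pz^p$ has no zero in $|z|<1+\delta$. The following condition, taken from \cite{CM}, is assumed throughout.

\begin{condition}[Stationarity and identifiability]\label{cond}
For all $\ell\ge0$, $\phi_\ell\in\Theta$ and $\sigma_\ell^2>0$.
\end{condition}

\begin{definition}[Smoothness class]
For $\beta>1$ and $\gamma>0$, $\cK=\cK(\beta,\gamma,\delta)$ is the set of kernels with $\phi_\ell\in\Theta$ for all $\ell\ge0$ and $\|\phi_\ell\|\le\gamma\ell^{-\beta}$ for all $\ell\ge1$.
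\end{definition}

We observe $T_1,\dots,T_{N+p}$, where $N>p$. Let $\widehat\phi_\ell$ minimize $\sum_{m}\sum_{t=p+1}^{N+p}(a_{\ell,m}(t)-\phi^\top x_{\ell,m}(t))^2$ over $\phi\in\R^p$. The estimator of \cite{CM} and the truncated kernel are
\[
\widehat k_N=\sum_{\ell=0}^L\widehat\phi_\ell\frac{2\ell+1}{4\pi}P_\ell,\qquad k^{L}=\sum_{\ell=0}^L\phi_\ell\frac{2\ell+1}{4\pi}P_\ell .
\]
We set
\[
n_\ell=N(2\ell+1),\qquad \xi_\ell=\sqrt{n_\ell}\,(\widehat\phi_\ell-\phi_\ell).
\]
The $\xi_\ell$ are independent, and their laws do not depend on $\{\sigma_\ell^2\}$.

Let $\Gamma(\phi)$ be the $p\times p$ autocovariance matrix of the autoregression with coefficients $\phi$ and unit innovation variance. Put $S(\phi)=\Gamma(\phi)^{-1}$ and $S_\ell=S(\phi_\ell)$. On $\Theta$, the Toeplitz symbol $|1-\sum_j\phi_je^{ij\lambda}|^{-2}$ lies between $4^{-p}$ and $(1+1/\delta)^{2p}$, and hence so do the eigenvalues of $\Gamma(\phi)$. By a classical formula (see \cite{GG}),
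\begin{equation}\label{GS}
S(\phi)=U_1U_1^\top-U_2U_2^\top,
\end{equation}
where $U_1,U_2$ are the lower triangular Toeplitz matrices with first columns $(1,-\phi_1,\dots,-\phi_{p-1})^\top$ and $(\phi_p,\dots,\phi_1)^\top$. Thus $S$ is a polynomial, $S(0)=I$ and $S(\phi)_{11}=1-\phi_p^2$.

Let $F$ be the companion matrix, with first row $\phi^\top$ and ones on the subdiagonal. The bias of least squares will be described by
\begin{equation}\label{mu}
\mu_N(\phi)=-S(\phi)\sum_{h\ge1}\Big(1-\frac hN\Big)_+\big\{\Tr(F^h)F^{h-1}+F^{2h-1}\big\}e_1,\qquad \mu=\lim_{N\to\infty}\mu_N .
\end{equation}
For $p=1$ this gives the familiar $\mu(\phi)=-2\phi$.

\section{Main Results}\label{Main}

Fix distinct points $z_1,\dots,z_r$. The statistic of \cite{CM} is the vector in $\R^{rp}$
\[
K_N=\Big(4\pi\sqrt{N/\Lambda_L(z_i)}\,\big(\widehat k_N(z_i)-k(z_i)\big)\Big)_{i=1}^r .
\]
For $k\in\cK$, the value $k(z)$ is the sum of the Legendre series, which converges absolutely on $(-1,1)$ if $\beta>3/2$ and on $[-1,1]$ if $\beta>2$. Our first result is the optimal form of \eqref{old}.

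\begin{theorem}[Optimal rate]\label{T1}
Let $\beta>3/2$ and $z_1,\dots,z_r\in(-1,1)$, and put
\[
\epsilon_{N,L}=\sqrt N\,L^{1-\beta}+\frac1L+\frac1{\sqrt{NL}}.
\]
For all $N>p$ and $L\ge1$,
\[
\sup_{k\in\cK}d_W(Z,K_N)\asymp\epsilon_{N,L},\qquad \sup_{k\in\cK}d_{TV}(Z,K_N)\asymp\min\{1,\epsilon_{N,L}\}.
\]
The constants depend only on $p,\beta,\gamma,\delta$ and the points. If $\beta\le3/2$, the supremum of $d_W(Z,K_N)$ over the polynomial kernels in $\cK$ is infinite.
\end{theorem}

\begin{remark}
For $L\asymp N^d$ the rate is $N^{1/2+d(1-\beta)}+N^{-d}+N^{-(1+d)/2}$. Hence the condition $d>1/(2\beta-2)$ of \cite{CM} is also necessary for uniform convergence, and the logarithm in \eqref{old} can be removed. For $d>\max\{1/2,1/(\beta-1)\}$ the gain over \eqref{old} is a power of $N$. For instance, $\beta=3$ and $d=3/4$ give $N^{-3/4}$ in place of $N^{-1/2}$. For fixed $N$ the estimator is not consistent, but $K_N$ still converges to $Z$ as $L\to\infty$, at the rate $L^{-1/2}$.
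\end{remark}

The second result describes the error for an individual kernel. Let $K_N^\circ$ be defined as $K_N$, with $k^L$ in place of $k$. Then
\[
K_N^\circ=\sum_{\ell=0}^Lw_\ell\otimes\xi_\ell,\qquad w_\ell=(w_{\ell,i})_{i=1}^r,\qquad w_{\ell,i}=\frac{\sqrt{2\ell+1}\,P_\ell(z_i)}{\sqrt{\Lambda_L(z_i)}},
\]
and $\mathfrak b_N=K_N^\circ-K_N$ is deterministic. We put $V_L=\sum_{\ell\le L}w_\ell w_\ell^\top\otimes S_\ell$.

\begin{theorem}\label{T2}
Assume only Condition \ref{cond}, and let $z_1,\dots,z_r\in(-1,1)$ and $q\ge2$. For all $N>p$ and all large $L$,
\begin{equation}\label{second}
d_W\big(K_N^\circ,\cN(\E K_N^\circ,V_L)\big)\lesssim\frac{\log L}{L\sqrt N}+\frac1{N^q\sqrt L},
\end{equation}
and the $i$-th block of $\E K_N^\circ$ is
\begin{equation}\label{mean}
\frac1{\sqrt{N\Lambda_L(z_i)}}\Big\{\sum_{\ell\ge0}\mu(\phi_\ell)P_\ell(z_i)+O\big(N^{-1}+L^{-1/2}\big)\Big\},
\end{equation}
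where the series converges. Suppose also that $k\in\cK$ with $\beta>3/2$, that $\phi_{\ell;p}P_\ell(z_i)\ne0$ for some $\ell$ and $i$, and that $L\asymp N^d$ with $d>0$. Then, for large $N$,
\[
d_W(Z,K_N)\asymp\|\E K_N\|+N^{-d}.
\]
\end{theorem}

If the order of the process is exactly $p$, the non-vanishing assumption excludes only finitely many points. So the term $1/L$ is present for every such model. It is due to the normalization, and it can be removed using the data. Let $\bar\phi_\ell$ be the projection of $\widehat\phi_\ell$ on the ball $\{\|\phi\|\le2^p\}$, which contains $\Theta$. Put
\[
\widehat V_L=\sum_{\ell\le L}w_\ell w_\ell^\top\otimes S(\bar\phi_\ell),\qquad \widehat K_N=f_0(\widehat V_L)K_N,\qquad f_0(\lambda)=\max\{\lambda,1/2\}^{-1/2}.
\]

\begin{corollary}\label{C1}
Let $\beta>3/2$ and $z_1,\dots,z_r\in(-1,1)$. For all $N>p$ and $L\ge1$,
\[
\sup_{k\in\cK}d_W(Z,\widehat K_N)\lesssim\sqrt N\,L^{1-\beta}+(NL)^{-1/2}.
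\]
\end{corollary}

The endpoints are not covered by \eqref{old}, and the rates there are different.

\begin{theorem}[Endpoints]\label{T3}
Let $\beta>2$, $r=1$ and $z_1=\pm1$. For all $N>p$ and $L\ge1$,
\[
\sup_{k\in\cK}d_W(Z,K_N)\asymp\sqrt N\,L^{1-\beta}+\frac1{L^2}+
\begin{cases}N^{-1/2}&\text{if $z_1=1$ and $p\ge2$,}\\ N^{-1/2}L^{-1}&\text{otherwise.}\end{cases}
\]
\end{theorem}

Our last result concerns the whole curve, as a random element of $C([-1,1];\R^p)$. With independent standard Gaussian vectors $Z_\ell$, let
\[
W_L=\sum_{\ell=0}^L\frac{\sqrt{2\ell+1}}{4\pi}S_\ell^{1/2}Z_\ell\,P_\ell .
\]

\begin{theorem}[Functional approximation]\label{T4}
Assume only Condition \ref{cond}. For all $N>p$ and $L\ge2$,
\[
d_{TV}\big(\sqrt N(\widehat k_N-k^L),W_L\big)\lesssim
\begin{cases}N^{-1/2}&\text{if }p=1,\\ \min\big\{1,\sqrt{(\log L)/N}\big\}&\text{if }p\ge2.\end{cases}
\]
If $k\neq0$, the reverse inequality holds whenever $N$ and $L$ are both large enough. The constants may depend on $k$.
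\end{theorem}

\begin{remark}
In \cite{CM}, weak convergence of the curve is proved for kernels with a finite Legendre expansion. For such kernels and fixed $L$, Theorem \ref{T4} gives convergence in total variation at the rate $N^{-1/2}$. For general kernels and growing $L$, it approximates the law of every functional of $\widehat k_N-k^L$, including the suprema used in simultaneous confidence bands. As $N,L\to\infty$, the distance always tends to zero if $p=1$. If $p\ge2$, it does so exactly when $\log L=o(N)$.
\end{remark}

\section{Proofs of the Main Results}\label{Proofs}

The proofs rest on Lemmas \ref{LA}--\ref{LD} of the Appendix, which provide, for each $\ell$, the objects $\zeta_\ell$, $\tau_\ell$, $\widetilde\xi_\ell$ and $\rho_\ell$. We take them independent over $\ell$, and abbreviate $\rho_\ell(\widetilde\xi_\ell)$ to $\rho_\ell$. We begin with a bound for general weights.

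\begin{proposition}\label{P}
Let $v_\ell\in\R^r$ be finitely many vectors such that the eigenvalues of $\sum v_\ell v_\ell^\top$ lie in $[1/4,2]$. Let $Y=\sum v_\ell\otimes\xi_\ell$, $V=\sum v_\ell v_\ell^\top\otimes S_\ell$ and $G\sim\cN(\E Y,V)$. For every $q\ge2$, with constants depending only on $p,\delta,r,q$,
\begin{align}
d_W(Y,G)&\lesssim\Big(\sum\frac{\|v_\ell\|^4}{n_\ell}\Big)^{1/2}+\sum\frac{\|v_\ell\|^2}{n_\ell}+\sum\frac{\|v_\ell\|}{n_\ell^{q}},\label{PW}\\
d_{TV}(Y,G)&\lesssim\Big(\sum\frac{\|v_\ell\|^2}{n_\ell}\Big)^{1/2}+\sum\frac1{n_\ell^{2}}.\label{PTV}
\end{align}
\end{proposition}

\begin{proof}
The eigenvalues of $V$ are bounded away from $0$ and $\infty$, so multiplication by $V^{-1/2}$ affects only the constants.

Let $Y'=\sum v_\ell\otimes(\zeta_\ell-\E\zeta_\ell)$. By Lemma \ref{LB}(i), $\E\|Y-\E Y-Y'\|$ is bounded by the last term of \eqref{PW}. Applying Lemma \ref{LB}(iii) to each summand, conditionally on the others, we get $\E[Y'\psi(Y')]=\E[\tau\nabla\psi(Y')]$ with $\tau=\sum v_\ell v_\ell^\top\otimes\tau_\ell$. By independence and Lemma \ref{LB}(ii),(iii),
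\[
\E\|\tau-\E\tau\|^2\lesssim\sum\|v_\ell\|^4/n_\ell,\qquad \|\E\tau-V\|\lesssim\sum\|v_\ell\|^2/n_\ell .
\]
Now \eqref{steinW} gives \eqref{PW}.

Next let $\widetilde Y=\sum v_\ell\otimes\widetilde\xi_\ell$. By Lemma \ref{LC}, $d_{TV}(Y,\widetilde Y)+\|\E Y-\E\widetilde Y\|\lesssim\sum n_\ell^{-2}$. Taking $\psi=1$ in that lemma shows that $\E\rho_\ell=-\E\widetilde\xi_\ell$. Hence
\[
\E\big[V\nabla\psi(\widetilde Y)-(\widetilde Y-\E\widetilde Y)\psi(\widetilde Y)\big]=\E[R\psi(\widetilde Y)],\qquad R=\sum v_\ell\otimes(\rho_\ell-\E\rho_\ell).
\]
Since $\E\|R\|^2\lesssim\sum\|v_\ell\|^2/n_\ell$, the bound \eqref{PTV} follows from \eqref{steinTV} and \eqref{gauss}.
\end{proof}

We prove Theorem \ref{T2} first, because Theorem \ref{T1} uses it.

\begin{proof}[Proof (Theorem \ref{T2})]
By \eqref{leg} and \eqref{cd},
\begin{equation}\label{weights}
\|w_\ell\|^2\lesssim\frac1L,\qquad \sum_{\ell\le L}w_\ell w_\ell^\top=I+O\Big(\frac1L\Big).
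\end{equation}
As $\sum_{\ell\le L}n_\ell^{-1}\lesssim(\log L)/N$, the bound \eqref{second} follows from \eqref{PW}.

The $i$-th block of $\E K_N^\circ$ is $(N\Lambda_L(z_i))^{-1/2}\sum_{\ell\le L}P_\ell(z_i)\sqrt{n_\ell}\,\E\xi_\ell$. By Lemma \ref{LB}(ii) and \eqref{leg}, the sum equals $\sum_{\ell\le L}\mu_N(\phi_\ell)P_\ell(z_i)+O(1/N)$. By \eqref{HS}, \eqref{leg} and the Cauchy--Schwarz inequality, the two series $\sum P_\ell(z_i)$ and $\sum\|\phi_\ell\||P_\ell(z_i)|$ converge, with tails $O(L^{-1/2})$. Write $\mu_N(\phi_\ell)=\mu_N(0)+\{\mu_N(\phi_\ell)-\mu_N(0)\}$. Lemma \ref{LA}(i),(ii) then shows that replacing $\mu_N$ by $\mu$ costs $O(1/N)$, and that extending the sum to all $\ell$ costs $O(L^{-1/2})$. This proves \eqref{mean}.

If $k\in\cK$, then $\sum\|S_\ell-I\|\lesssim\sum\|\phi_\ell\|\lesssim1$, and \eqref{weights} gives
\begin{equation}\label{VL}
\|V_L-I\|\lesssim1/L.
\end{equation}
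By \eqref{GS}, $1-\sum_{\ell\le L}w_{\ell,i}^2\phi_{\ell;p}^2$ is a diagonal entry of $V_L$. Under the non-vanishing assumption we therefore have $\|V_L-I\|\asymp1/L$ for large $L$. If $L\asymp N^d$ and $q>d/2$, the right-hand side of \eqref{second} is $o(1/L)$. The last claim now follows from \eqref{gauss}.
\end{proof}

\begin{proof}[Proof (Theorem \ref{T1})]
\emph{Step 1: upper bounds.} By \eqref{leg},
\[
\|\mathfrak b_N\|\lesssim\sqrt{N/L}\sum_{\ell>L}\ell^{1/2-\beta}\lesssim\sqrt N\,L^{1-\beta}.
\]
For bounded $L$ we have $\epsilon_{N,L}\asymp\sqrt N$, and the upper bounds follow from $\E\|\xi_\ell\|\lesssim1$. So let $L$ be large, and let $G\sim\cN(\E K_N^\circ,V_L)$. The bounds \eqref{second}, \eqref{mean} and \eqref{VL} are uniform over $\cK$. They give
\[
d_W(K_N^\circ,G)+\|\E K_N^\circ\|\lesssim(NL)^{-1/2},\qquad\|V_L-I\|\lesssim1/L.
\]

For total variation, split $K_N^\circ=Y_1+Y_2$ into the sums over $\ell\le L/2$ and $\ell>L/2$. By \eqref{leg} and \eqref{cd}, $\sum w_\ell w_\ell^\top\to I/2$ on both ranges, so Proposition \ref{P} applies to both. Let $G_1,G_2$ be the corresponding Gaussian vectors, independent of each other and of the data. By \eqref{PTV}, $d_{TV}(Y_2,G_2)\lesssim(NL)^{-1/2}$. If $0\le h\le1$, the function $y\mapsto\E h(y+G_2)$ has Lipschitz constant $O(1)$. Hence, by \eqref{PW},
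\[
d_{TV}(Y_1+G_2,G_1+G_2)\lesssim d_W(Y_1,G_1)\lesssim(NL)^{-1/2}.
\]
Thus $d_{TV}(K_N^\circ,G)\lesssim(NL)^{-1/2}$. By \eqref{gauss}, in either metric,
\begin{equation}\label{upper}
d(Z,K_N)\lesssim\|\mathfrak b_N\|+L^{-1}+(NL)^{-1/2}.
\end{equation}

\emph{Step 2: the truncation term is necessary.} Let $d$ be either metric and $\mathfrak d=\sup_\cK d(Z,K_N)$. Put $\theta_0=1/(1+\delta)$. Consider the kernel with
\[
\phi_\ell=\min\{\gamma,\theta_0\}\,\ell^{-\beta}\operatorname{sgn}(P_\ell(z_1))\,e_1\quad\text{for }L<\ell\le L',
\]
and $\phi_\ell=0$ otherwise. The law of $\widehat k_N$ is the same as for $k=0$, so the two laws of $K_N$ differ by the translation $\mathfrak b_N$. The triangle inequality gives $d(Z,Z+\mathfrak b_N)\le2\mathfrak d$. By \eqref{leg}, $|P_\ell(z_1)|\gtrsim\ell^{1/2}P_\ell^2(z_1)$, so that
\[
\|\mathfrak b_N\|\gtrsim\sqrt{N/L}\sum_{L<\ell\le L'}\ell^{1/2-\beta}(2\ell+1)P_\ell^2(z_1).
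\]
As $\Lambda_L(z_1)\asymp L$, there is an integer $c$ with $\Lambda_{cL}(z_1)-\Lambda_L(z_1)\ge L$ for all $L\ge1$. The choice $L'=cL$ gives $\|\mathfrak b_N\|\gtrsim\sqrt NL^{1-\beta}$. If $\beta\le3/2$, the sum diverges as $L'\to\infty$, which proves the last assertion of the theorem.

By \eqref{gauss}, this step gives the first term of the lower bounds, and it settles bounded $L$. It remains to prove, for large $L$, that
\begin{equation}\label{goal}
\mathfrak d\gtrsim\omega^2+\omega/\sqrt N,\qquad\text{where }\omega=w_{0,1}=\Lambda_L(z_1)^{-1/2}.
\end{equation}

\emph{Step 3: proof of \eqref{goal} for large $N$.} Fix a multipole $j$. We compare $k=0$ with a kernel in $\cK$ whose only nonzero coefficient is $\phi_j=\theta e_1$. Let $\varphi_{j,\theta}$ be the characteristic function of $\xi_j$, and let $u\in\R^p$ be a unit vector. For $L\ge j$, the characteristic function of the first block of $K_N$ at $u$ is $\Pi\,\varphi_{j,\theta}(w_{j,1}u)$, where $\Pi$ does not depend on $\theta$. Since $e^{-1/2}>1/2$, \eqref{upper} for $k=0$ shows that $|\Pi|\ge1/2$ for large $L$, uniformly in $N$. Sines and cosines are bounded and Lipschitz, so
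\begin{equation}\label{cf}
\mathfrak d\gtrsim|\varphi_{j,\theta}(w_{j,1}u)-\varphi_{j,0}(w_{j,1}u)|.
\end{equation}

Take $j=0$, $\theta=\theta_0$ and $N\ge p+3$. By Lemma \ref{LB}, $\E\|\xi_0\|^3\lesssim1$, and the difference in \eqref{cf} is
\[
\frac{i\omega}{\sqrt N}\Big\{u^\top\big(\mu_N(\theta_0e_1)-\mu_N(0)\big)+O(N^{-1})\Big\}-\frac{\omega^2}2\Big\{u^\top\big(S(\theta_0e_1)-I\big)u+O(N^{-1})\Big\}+O(\omega^3),
\]
where both braces are real. Since $S(\theta_0e_1)\ne I$, the real part, for a suitable $u$, gives $\mathfrak d\gtrsim\omega^2$ for $N$ and $L$ large. The imaginary part for $u=e_1$, together with Lemma \ref{LA}(ii),(iii), gives $\omega/\sqrt N\lesssim\mathfrak d+\omega^3\lesssim\mathfrak d$. Thus \eqref{goal} holds for $N\ge N_0$, say.

\emph{Step 4: proof of \eqref{goal} for $p<N<N_0$.} There are finitely many such $N$, so we may fix one. Let $m_j(\theta)$ be the first coordinate of $\E\xi_j$ when $\phi_j=\theta e_1$. By Lemmas \ref{LA} and \ref{LB}(ii), $m_j(\theta_0)\ne m_j(0)$ for all large $j$. Fix such a $j\ge1$ with $P_j(z_1)\ne0$.

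The estimator $\widehat\phi_j$ is a homogeneous function of degree zero of the vector $y\in\R^D$ of observations at multipole $j$. It is integrable on the unit sphere, by Lemma \ref{LB}(i) with $\phi=0$. If $\Sigma_\theta$ is the covariance matrix of $y$, radial integration gives
\[
\E\widehat\phi_j=c_D\det(\Sigma_\theta)^{-1/2}\int_{\|y\|=1}\widehat\phi_j(y)\,(y^\top\Sigma_\theta^{-1}y)^{-D/2}\,dy .
\]
So $m_j$ is real analytic on $(-1,1)$. As it is not constant, there is $0<\theta\le\min\{\theta_0,\gamma j^{-\beta}\}$ with $m_j(\theta)\ne m_j(0)$. For $u=e_1$, the right-hand side of \eqref{cf} is $|w_{j,1}|\{|m_j(\theta)-m_j(0)|+o(1)\}$ as $L\to\infty$. Since $|w_{j,1}|\asymp\omega$, we get $\mathfrak d\gtrsim\omega$, which implies \eqref{goal}.
\end{proof}

\begin{proof}[Proof (Corollary \ref{C1})]
Since $f_0\le\sqrt2$, bounded $L$ is handled as in Step 1. For large $L$ we have $f_0(V_L)=V_L^{-1/2}$, and hence
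\[
d_W(Z,\widehat K_N)\le\sqrt2\|\mathfrak b_N\|+\E\|(f_0(\widehat V_L)-f_0(V_L))K_N^\circ\|+d_W(Z,V_L^{-1/2}K_N^\circ).
\]
The last term is $O((NL)^{-1/2})$ by Theorem \ref{T2}. Next, $\|\bar\phi_\ell-\phi_\ell\|\lesssim n_\ell^{-1/2}\|\zeta_\ell\|+1_{\{\zeta_\ell\ne\xi_\ell\}}$, so Lemma \ref{LB}(i) gives
\[
\|\widehat V_L-V_L\|_{L^3}\lesssim L^{-1}\sum_{\ell\le L}n_\ell^{-1/2}\lesssim(NL)^{-1/2}.
\]
Write $K_N^\circ$ as the sum of its mean, of $\sum w_\ell\otimes(\zeta_\ell-\E\zeta_\ell)$, and of a remainder controlled by Lemma \ref{LB}(i). This shows that $\|K_N^\circ\|_{L^{3/2}}\lesssim1$. A Lipschitz function acts on symmetric matrices as a Lipschitz map for the Hilbert--Schmidt norm. H\"older's inequality therefore bounds the middle term by $O((NL)^{-1/2})$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{T3})]
Now $w_\ell=z_1^\ell\sqrt{2\ell+1}/(L+1)$, and the right-hand side of \eqref{PW} is $O(N^{-1/2}L^{-1})$. Since $\beta>2$,
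\[
\|\mathfrak b_N\|\lesssim\sqrt NL^{1-\beta},\qquad\|V_L-I\|\lesssim L^{-2}\sum(2\ell+1)\|\phi_\ell\|\lesssim L^{-2}.
\]
By Lemmas \ref{LA}(i) and \ref{LB}(ii),
\begin{equation}\label{endmean}
\E K_N^\circ=\frac1{\sqrt N(L+1)}\Big\{\sum_{\ell\le L}z_1^\ell\Big(\mu_N(0)+\frac{\nu_N}{n_\ell}\Big)+O(1)\Big\}.
\end{equation}
The sum vanishes if $p=1$, is $O(1)$ if $z_1=-1$, and is always $O(L)$. With \eqref{gauss}, this proves the upper bound.

For the lower bound, the construction of Step 2 with $L'=2L$ gives the term $\sqrt NL^{1-\beta}$ and settles bounded $L$. Steps 3 and 4, with $\omega=1/(L+1)$, give $L^{-2}+N^{-1/2}L^{-1}$ as long as $|\Pi|\ge1/2$. The upper bound for $k=0$ ensures this for large $L$, except when $z_1=1$ and $p\ge2$, where it does so for $N$ and $L$ large. In that case the second coordinate of $\mu_N(0)$ is $-(1-1/N)$. So for $k=0$, large $L$ and all $N>p$, \eqref{endmean} gives $d_W(Z,K_N)\ge\|\E K_N\|\gtrsim N^{-1/2}$. This term also dominates $L^{-2}$ when $N$ is bounded.
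\end{proof}

\begin{proof}[Proof (Theorem \ref{T4})]
The $P_\ell$ are linearly independent, so the distance in the statement equals $d_{TV}((S_\ell^{-1/2}\xi_\ell)_{\ell\le L},Z)$. By Lemma \ref{LC}, the vector $Y=(S_\ell^{-1/2}\widetilde\xi_\ell)_{\ell\le L}$ satisfies the identity in \eqref{steinTV} with $R=(S_\ell^{-1/2}\rho_\ell)_{\ell\le L}$. The distance is therefore at most a constant times
\[
\Big(\sum_{\ell\le L}\E\|\rho_\ell\|^2\Big)^{1/2}+\sum_{\ell\le L}n_\ell^{-2}.
\]
This is $O(\sqrt{(\log L)/N})$ for every $p$. If $p=1$, then $|\phi_\ell|\lesssim(2\ell+1)^{-1/2}$ by \eqref{HS}. Lemma \ref{LD}(ii) gives $\E\rho_\ell^2\lesssim N^{-1}(2\ell+1)^{-10/9}$, and the bound becomes $O(N^{-1/2})$.

For the lower bound when $p=1$, fix $j$ with $\phi_j\ne0$ and let $L\ge j$. Let $\psi_0\in C_c^\infty(\R)$ take values in $[0,1]$ and equal $1$ on $[-1,1]$. Put $\psi=\psi_0(\cdot/s)$. Since $\E\zeta_j^2\lesssim1$, we can fix $s$ so large that $\E[\psi(\zeta_j)+\frac32S_j\psi''(\zeta_j)]\ge1/2$ for all $N$. The bounded function $h(y)=y\psi(y)-S_j\psi'(y)$ has mean zero under $\cN(0,S_j)$. On the other hand, Lemmas \ref{LD}(i), \ref{LB}(i) and \ref{LA}(iii) give $|\E h(\xi_j)|\gtrsim N^{-1/2}$ for large $N$.

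When $p\ge2$, put $\lambda=\sum_{\ell\le L}(2\ell+1)^{-1}\asymp\log L$ and $v_\ell=(\lambda(2\ell+1))^{-1/2}$. Let $Y$ now be the second coordinate of $\sum_{\ell\le L}v_\ell\xi_\ell$. By \eqref{HS}, $\sum\|\phi_\ell\|/(2\ell+1)<\infty$. Lemmas \ref{LA} and \ref{LB}(ii) thus yield
\[
\E Y=-(1-1/N)\sqrt{\lambda/N}+O\big((N\lambda)^{-1/2}\big).
\]
By \eqref{PW}, $Y$ is within $O((N\lambda)^{-1/2})$, in $d_W$, of a Gaussian variable with the same mean and with variance of order one. Since $(N\lambda)^{-1/2}\le\lambda^{-1/2}\min\{1,\sqrt{\lambda/N}\}$, it follows for large $L$ that
\[
|\E\tanh Y|\gtrsim\min\{1,\sqrt{\lambda/N}\}.
\]
The same bounded functional of $W_L$ has mean zero, and the proof is complete.
\end{proof}

\section{Appendix}

Here we fix a multipole and drop it from the notation, so that $n=N(2\ell+1)$, $\phi\in\Theta$ and $S=S(\phi)$. All bounds are uniform in $N>p$, $\ell\ge0$ and $\phi\in\Theta$. The first lemma concerns the function \eqref{mu}.

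\begin{lemma}\label{LA}
\begin{enumerate}
\item $\|\mu_N(\phi)-\mu_N(0)\|\lesssim\|\phi\|$ and $\|(\mu_N-\mu)(\phi)-(\mu_N-\mu)(0)\|\lesssim\|\phi\|/N$.
\item $\mu_N(0)=-\sum_{1\le h\le p/2}(1-h/N)e_{2h}$.
\item For $|\theta|<1$, $|e_1^\top\mu_N(\theta e_1)|\ge|\theta|(1-\theta^2)/2$.
\end{enumerate}
\end{lemma}

The next two lemmas show that slight modifications of $\xi$ have a nearly constant Stein kernel and a nearly linear score.

\begin{lemma}\label{LB}
There are a bounded vector $\zeta$ and a bounded matrix $\tau$, both functions of the observations at multipole $\ell$, with the following properties.
\begin{enumerate}
\item For every fixed $q\ge1$, $\|\zeta\|_{L^q}\lesssim1$ and $\mathbb P(\zeta\ne\xi)\lesssim n^{-q}$. For every fixed $a\ge1$, $\|\xi-\zeta\|_{L^a}\lesssim n^{-q}$ whenever $a<n-p+1$. This covers every $a<2$.
\item $\Cov\zeta=S+O(1/n)$, and
\[
\sqrt n\,\E\xi=\mu_N(\phi)+\frac{\nu_N}n+O\Big(\frac{\|\phi\|+n^{-1/2}}n\Big),
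\]
where $\nu_N=O(1)$ depends neither on $\ell$ nor on $\phi$, and $\nu_N=0$ if $p=1$.
\item $\E[(\zeta-\E\zeta)\psi(\zeta)]=\E[\tau\nabla\psi(\zeta)]$ for all $\psi\in C^1$. Moreover, $\E\tau=\Cov\zeta$ and $\E\|\tau-\E\tau\|^2\lesssim1/n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LC}
There are a square-integrable random vector $\widetilde\xi$ and a function $\rho$ such that
\[
d_{TV}(\xi,\widetilde\xi)+\|\E\xi-\E\widetilde\xi\|\lesssim n^{-2},\qquad\E\|\rho(\widetilde\xi)\|^4\lesssim n^{-2},
\]
and $\E[S\nabla\psi(\widetilde\xi)-\widetilde\xi\psi(\widetilde\xi)]=\E[\rho(\widetilde\xi)\psi(\widetilde\xi)]$ for all $\psi\in C_b^1$.
\end{lemma}

For $p=1$ the first Edgeworth correction vanishes at $\phi=0$, and this improves the bound on $\rho$. We write $\|\psi\|_{C^2}=\max_{0\le j\le2}\|\psi^{(j)}\|_\infty$.

\begin{lemma}\label{LD}
Let $p=1$. Then:
\begin{enumerate}
\item $\E[\zeta\psi(\zeta)-S\psi'(\zeta)]=n^{-1/2}\mu_N(\phi)\,\E[\psi(\zeta)+\frac32S\psi''(\zeta)]+O(\|\psi\|_{C^2}/n)$ for $\psi\in C_b^2$;
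\item $\E\rho(\widetilde\xi)^2\lesssim(|\phi|+n^{-1/2})^{2/9}/n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof (Lemma \ref{LA})]
The spectral radius of $F$ is at most $1/(1+\delta)$. Cauchy's formula for the resolvent and the compactness of $\Theta$ give $\|F^h\|\lesssim\varrho^h$, with $\varrho=1/(1+\delta/2)$. By telescoping, $\|F(\phi)^h-F(0)^h\|\lesssim h\varrho^h\|\phi\|$. As $S$ is a polynomial, (i) follows by summing over $h$.

At $\phi=0$ we have $\Tr F^h=0$ for $h\ge1$, and $F^je_1$ equals $e_{j+1}$ for $j<p$ and $0$ otherwise. This is (ii).

For $p=1$, $\mu_N(\theta)=-2(1-\theta^2)\sum_h(1-h/N)_+\theta^{2h-1}$. All terms have the same sign, and the first one gives (iii). For $p\ge2$, the first row of $S(\theta e_1)$ is $(1,-\theta,0,\dots,0)$ by \eqref{GS}. It annihilates $F^je_1=(\theta^j,\theta^{j-1},\dots)^\top$ for all $j\ge1$. Hence $e_1^\top\mu_N(\theta e_1)=-(1-1/N)\theta$.
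\end{proof}

The other three proofs share the following construction. We may assume $\sigma_\ell=1$. The observations at multipole $\ell$ form a vector $y=\Sigma^{1/2}g$, where $g$ is standard Gaussian in dimension $D=(2\ell+1)(N+p)\le2n$. From the Toeplitz symbol, $\|\Sigma^{1/2}-I\|_{\rm op}\lesssim\|\phi\|$. Let $X$ be the $n\times p$ matrix with rows $x_{\ell,m}(t)^\top$, and let $\varepsilon$ be the vector of the corresponding innovations. Then
\[
\xi=A^{-1}B,\qquad A=X^\top X/n,\qquad B=X^\top\varepsilon/\sqrt n .
\]
Here $\det A$ is a nonzero polynomial in $y$, so $A$ is almost surely invertible. We have $\E A=\Gamma$, $\E B=0$ and $\Cov B=\Gamma$, the last two because $B$ is a sum of martingale differences. Put $H=A-\Gamma$ and $b=B/\sqrt n$.

There are symmetric matrices $M_i,M_{ij}$ of bounded operator norm with $b_i=g^\top M_ig/n$ and $A_{ij}=g^\top M_{ij}g/n$. Note that $\Tr M_i=0$. Let $\mathcal M$ be the list of these matrices. Let $Q$ be the vector of the centred forms $(g^\top Mg-\Tr M)/n$, where $M$ runs over the identity, the list $\mathcal M$, and the symmetrized products $M_iM'$ with $M'\in\mathcal M$. In particular, the entries of $b$ and $H$ are coordinates of $Q$.

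Each of these matrices consists of $2\ell+1$ equal diagonal blocks of size $N+p$, and is within $O(\|\phi\|)$, in operator norm, of its value at $\phi=0$. A joint cumulant of order $j\ge2$ of coordinates of $Q$ is $2^{j-1}n^{-j}$ times a sum of $(j-1)!$ traces of products of $j$ such matrices. It therefore has the form
\begin{equation}\label{cum}
n^{1-j}\kappa(N,\phi),\qquad\kappa(N,\phi)=O(1),\qquad\kappa(N,\phi)-\kappa(N,0)=O(\|\phi\|),
\end{equation}
with $\kappa$ independent of $\ell$. Consequently $\|Q\|_{L^q}\lesssim n^{-1/2}$ for every fixed $q$, and the third moments of $Q$ are $O(n^{-2})$.

Write $\xi=\sqrt n\,\Psi(Q)$, with $\Psi(Q)=(\Gamma+H)^{-1}b$. Taking gradients with respect to $g$, define
\[
u_i=M_ig/\sqrt n,\qquad J_{ij}=\langle u_i,\nabla\xi_j\rangle=\sum_{M\in\mathcal M}\partial_M\Psi_j(Q)\,\frac{2g^\top M_iMg}n ,
\]
where $\partial_M$ is the derivative in the coordinate of $Q$ indexed by $M$. Thus $J$ is a rational function of $Q$. Since $2\Tr(M_iM_k)/n=\Cov(B_i,B_k)=\Gamma_{ik}$, its value at $Q=0$ is $\Gamma S=I$. Hence there is $\eta=\eta(p,\delta)>0$ such that $A^{-1}$ and $J^{-1}$, as functions of $Q$, are bounded with bounded derivatives of each order on the ball of radius $2\eta$.

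On $\mathcal G=\{g:\|Q\|<2\eta\}$ we have $\|g\|^2\lesssim n$. By the chain rule, if $\Upsilon$ has bounded derivatives on that ball, then
\begin{equation}\label{slow}
\|\nabla^j(\Upsilon\circ Q)\|_{\rm op}\lesssim n^{-j/2}\quad\text{on }\mathcal G,\qquad j=1,2,3,
\end{equation}
the norm being that of a multilinear form. Finally, let $\chi=\chi_0(Q)$, where $\chi_0$ is smooth, takes values in $[0,1]$, equals $1$ on the ball of radius $\eta/2$ and vanishes outside the ball of radius $\eta$. Then $\chi$ has compact support in $\mathcal G$, and $\mathbb P(\chi<1)\lesssim n^{-q}$ for every $q$.

\begin{proof}[Proof (Lemma \ref{LB})]
We take $\zeta=\chi\xi$ and $\tau_{ij}=\mathcal T(\zeta_i,\zeta_j)$.

(i) The first two bounds follow from $\|\zeta\|\lesssim\sqrt n\|Q\|$ and $\mathbb P(\chi<1)\lesssim n^{-q}$. For the third, fix $a<a_1<a_2<\lfloor a\rfloor+1$, and note that $\lfloor a\rfloor+1\le n-p+1$. Since $\|\xi-\zeta\|\le\|\xi\|1_{\{\chi<1\}}$, by H\"older's inequality it suffices to prove $\|\xi\|_{L^{a_1}}\lesssim\sqrt n$.

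Let $u\in\R^p$ be a unit vector. By Kolmogorov's formula \cite[Section 5.8]{BD}, the one-step prediction error of the stationary process $u^\top x_{\ell,m}(t)$ has standard deviation
\[
\exp\Big(\frac1{2\pi}\int_{-\pi}^\pi\log\Big|\sum_{j=1}^p(e_j^\top u)e^{ij\lambda}\Big|\,d\lambda\Big)\ge2^{1-p}.
\]
The inequality is the usual bound of the coefficients of a polynomial by its Mahler measure. Conditioning on a finite past can only increase the prediction error. So the Gaussian vector $Xu$ has a density bounded by $C^n$, and $\mathbb P(\|Xu\|\le t\sqrt n)\le(C't)^n$ for all $t>0$. With $\alpha=a_2+p-1<n$, we obtain
\[
\E(\|Xu\|/\sqrt n)^{-\alpha}\lesssim n/(n-\alpha)\lesssim1 .
\]

Let $s_-$ and $s_+$ be the smallest and largest singular values of $X/\sqrt n$. Every unit vector $u$ within $s_-/s_+$ of a least singular vector satisfies $\|Xu\|/\sqrt n\le2s_-$. These vectors have spherical measure $\gtrsim(s_-/s_+)^{p-1}$. Integrating the last display over $u$ gives $\E[s_-^{-a_2}s_+^{1-p}]\lesssim1$. Now
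\[
\|\xi\|\le\|\varepsilon\|/s_-=\big(s_-^{-a_2}s_+^{1-p}\big)^{1/a_2}\,s_+^{(p-1)/a_2}\,\|\varepsilon\|,
\]
while $s_+\lesssim\|g\|/\sqrt n$ and $\|\varepsilon\|\lesssim\|g\|$. H\"older's inequality gives $\|\xi\|_{L^{a_1}}\lesssim\sqrt n$.

(ii) Taylor's formula for $\chi_0\Psi$ gives, everywhere,
\begin{equation}\label{taylor}
\zeta/\sqrt n=\sum_{j=0}^3(-SH)^jSb+O(\|Q\|^5).
\end{equation}
Third and fourth moments of $Q$ are $O(n^{-2})$. Hence $\E\zeta\zeta^\top=S\Gamma S+O(1/n)$. Also $\E\zeta=O(n^{-1/2})$, so $\Cov\zeta=S+O(1/n)$.

Now multiply \eqref{taylor} by $n$ and take expectations. By \eqref{cum}, the terms $j=2,3$ contribute $\nu_N/n+O(\|\phi\|/n+n^{-2})$, with $\nu_N$ bounded and independent of $\ell$ and $\phi$. The remainder contributes $O(n^{-3/2})$, and the term $j=0$ has mean zero.

In the term $j=1$, only pairs with the same index $m$ contribute. Write $x_t,\varepsilon_t$ for $x_{\ell,m}(t),\varepsilon_{\ell,m}(t)$. The expectation $\E[x_tx_t^\top Sx_s\varepsilon_s]$ vanishes for $t\le s$. For $h=t-s\ge1$, the recursion $x_{t+1}=Fx_t+\varepsilon_te_1$ gives $\E[x_t\varepsilon_s]=F^{h-1}e_1$ and $\E[x_tx_s^\top]=F^h\Gamma$. By Wick's formula,
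\[
\E[x_tx_t^\top Sx_s\varepsilon_s]=\Tr(F^h)F^{h-1}e_1+F^{2h-1}e_1 .
\]
Summing over $m,s,t$, we find
\begin{equation}\label{muid}
-n\,\E[SHSb]=\mu_N(\phi).
\end{equation}
By (i), we may replace $\E\zeta$ by $\E\xi$. If $p=1$ and $\phi=0$, multiplying $a_{\ell,m}(t)$ by $(-1)^t$ preserves the law of the data and changes the sign of $\xi$. So $\E\xi=0=\mu_N(0)$ for all $\ell$, and letting $\ell\to\infty$ shows that $\nu_N=0$.

(iii) The two identities follow from \eqref{covid} and the chain rule. By \eqref{slow}, $\|\nabla^j\zeta_i\|_{\rm op}\lesssim n^{(1-j)/2}$ on all of $\R^D$ for $j=1,2,3$. Differentiating under the integral in \eqref{covid}, we get
\begin{equation}\label{taubound}
\|\nabla\tau_{ij}\|\lesssim n^{-1/2},\qquad\|\nabla^2\tau_{ij}\|_{\rm op}\lesssim n^{-1}.
\end{equation}
The Poincar\'e inequality gives the variance bound.
\end{proof}

\begin{proof}[Proof (Lemma \ref{LC})]
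Choose $n_0$ so that $\E\chi^4\ge1/2$ for $n\ge n_0$. For $n<n_0$, take $\widetilde\xi\sim\cN(0,S)$ and $\rho=0$. For $n\ge n_0$, let $\widetilde\E$ be the expectation under the probability with density $\chi^4/\E\chi^4$, and let $\widetilde\xi$ have the law of $\xi$ under this probability. The first bound follows from $\mathbb P(\chi<1)\lesssim n^{-q}$, the identity $\chi^4\xi=\chi^3\zeta$, and Lemma \ref{LB}(i).

We have $\langle u_k,g\rangle=B_k$ and $\operatorname{div}u_k=0$. So $\E\langle u_k,\nabla h\rangle=\E[hB_k]$ for every compactly supported $h\in C^1$. Let $J^{ik}$ be the entries of $J^{-1}$, and let $f$ be smooth with compact support in $\mathcal G$. Taking $h=fJ^{ik}\psi(\xi)$ and summing over $k$, we obtain
\begin{equation}\label{ibp}
\E[f\,\partial_i\psi(\xi)]=\E\Big[\psi(\xi)\Big\{f\,(J^{-1}B)_i-\sum_k\langle u_k,\nabla(fJ^{ik})\rangle\Big\}\Big].
\end{equation}
For $f=\chi^4$, the sum over $k$ equals $\chi^3\vartheta_i$, where $\vartheta_i=\sum_k\langle u_k,4J^{ik}\nabla\chi+\chi\nabla J^{ik}\rangle$. By \eqref{slow}, $|\vartheta_i|\lesssim n^{-1/2}$ and $\|\nabla\vartheta_i\|\lesssim n^{-1}$. Therefore
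\[
\widetilde\E[S\nabla\psi(\xi)-\xi\psi(\xi)]=\widetilde\E[R\psi(\xi)],\qquad R=(SJ^{-1}-A^{-1})B-S\vartheta/\chi .
\]
The matrix $SJ^{-1}-A^{-1}$ vanishes at $Q=0$, so it is $O(\|Q\|)$ on $\mathcal G$. Hence
\[
\widetilde\E\|R\|^4\lesssim n^2\E\|Q\|^8+n^{-2}\lesssim n^{-2}.
\]
It remains to define $\rho$ by $\rho(\xi)=\widetilde\E[R\mid\xi]$.
\end{proof}

\begin{proof}[Proof (Lemma \ref{LD})]
(i) We first compute the third cumulant of $\zeta$. For a single index $m$, expanding the cube of a martingale gives
\[
\E\Big(\sum_tx_t\varepsilon_t\Big)^3=3\sum_{s<t}\E[x_s\varepsilon_sx_t^2]=3\Cov\Big(\sum_sx_s\varepsilon_s,\sum_tx_t^2\Big).
\]
Summing over $m$, we get $\E B^3=3\E[BH]$. By \eqref{cum}, $\E[B^3H]=3\Gamma\,\E[BH]+O(n^{-3/2})$. Then \eqref{taylor} and \eqref{muid} give
\[
\E\zeta^3=S^3\E B^3-3S^4\E[B^3H]+O(1/n)=-6S^3\E[BH]+O(1/n)=6S\mu_N(\phi)/\sqrt n+O(1/n).
\]
By Lemma \ref{LB}, it follows that $\E(\zeta-\E\zeta)^3=3S\mu_N(\phi)/\sqrt n+O(1/n)$.

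Let $\tau_2=\mathcal T(\tau,\zeta)$. By \eqref{covid} and Lemma \ref{LB}(iii), $\E\tau_2=\Cov(\tau,\zeta)=\frac12\E(\zeta-\E\zeta)^3$. By \eqref{taubound}, $\|\nabla\tau_2\|\lesssim1/n$, so $\operatorname{Var}\tau_2\lesssim n^{-2}$. Two applications of \eqref{covid} give
\[
\E[\zeta\psi(\zeta)]=\E\zeta\;\E\psi(\zeta)+\operatorname{Var}(\zeta)\,\E\psi'(\zeta)+\E[\tau_2\psi''(\zeta)],
\]
and (i) follows.

(ii) We may assume $n\ge n_0$. Write $\rho=\rho(\xi)$ and $\epsilon=|\phi|+n^{-1/2}\le2$. On the support of $\chi$ we have $|\xi|\lesssim\sqrt n$, and $\xi=\zeta$ on $\{\chi=1\}$. Hence
\[
\widetilde\E[\rho\,\psi(\xi)]=\E[S\psi'(\zeta)-\zeta\psi(\zeta)]+O(\|\psi\|_{C^2}/n).
\]
Since $|\mu_N(\phi)|\lesssim|\phi|$, part (i) gives
\begin{equation}\label{weak}
|\widetilde\E[\rho\,\psi(\xi)]|\lesssim\epsilon\,n^{-1/2}\|\psi\|_{C^2}.
\end{equation}

Next, $f=\chi^4R=\chi^4(SJ^{-1}-A^{-1})B-\chi^3S\vartheta$ is smooth, with compact support in $\mathcal G$. It satisfies $|f|\lesssim\sqrt n\|Q\|^2+n^{-1/2}$ and $\|\nabla f\|\lesssim\|Q\|+n^{-1}$. Applying \eqref{ibp} to this $f$, we get for $\psi\in C^1_b$
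\begin{equation}\label{strong}
|\widetilde\E[\rho\,\psi'(\xi)]|\lesssim\|\psi\|_\infty\,\E\big[|f|(1+|B|)+\|\nabla f\|\big]\lesssim n^{-1/2}\|\psi\|_\infty .
\end{equation}

Let $h$ be continuous with $|h|\le1$, and let $t=\epsilon^{1/3}$. Then $h=h_1+h_2'$, where
\[
h_1(y)=\E h(y+tZ),\qquad h_2(y)=-\E\int_y^{y+tZ}h(s)\,ds .
\]
We have $\|h_1\|_{C^2}\lesssim t^{-2}$ and $\|h_2\|_\infty\le t$. Apply \eqref{weak} to $h_1$ and \eqref{strong} to $h_2$, and take the supremum over $h$. This gives $\widetilde\E|\rho|\lesssim\epsilon^{1/3}n^{-1/2}$. By H\"older's inequality and Lemma \ref{LC},
\[
\widetilde\E\rho^2\le(\widetilde\E|\rho|)^{2/3}(\widetilde\E\rho^4)^{1/3}\lesssim\epsilon^{2/9}/n.\qedhere
\]
\end{proof}

\end{document}
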